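# No-go theorems for quantum resource purification: the exact exponent and overhead for channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Liu showed that $n$ uses of a noisy channel $\mathcal N$ with free component $\Gamma$ cannot be purified with an error decaying faster than $\Gamma^n$. Here we find the optimal decay. In any finite-dimensional convex resource theory it is $e^{-nE+o(n)}$, where $E$ is the smallest regularized relative entropy $D^\infty(\mathcal M\|\mathcal N)$ over free channels $\mathcal M$. Reaching error $\epsilon$ therefore costs $(1+o(1))\ln(1/\epsilon)/E$ uses. The bound holds for adaptive protocols and for indefinite causal order, and a parallel protocol attains it. This protocol is exactly resource non-generating whenever the target lies in the affine hull of the free channels, and is so up to an arbitrarily small tolerance otherwise. The main new ingredient is a Sanov theorem for channels, which also covers correlated entanglement-breaking and PPT channels. We show that the free component bound can underestimate the overhead by an unbounded factor, and give applications to quantum communication and circuit synthesis.

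## I. Introduction

Reliable quantum computation and communication must be built from noisy components. Error correction and distillation do this by spending many imperfect resources to obtain a nearly perfect one. The number spent is a major part of the cost of a quantum technology, so it is important to know how small it can be.

Resource theories give answers that do not depend on the protocol. They use only the *golden rule*, which says that free inputs must lead to free outputs. Following their work on states [1], Fang and Liu [2] proved that a protocol obeying this rule, even an adaptive one, needs

$$
n\ \ge\ \frac{\ln[(1-f)/\epsilon]}{\ln(1/\Gamma_{\mathcal N})} \tag{1}
$$

uses of $\mathcal N$ to simulate a unitary within error $\epsilon$. Here $\Gamma_{\mathcal N}$ is the free component of $\mathcal N$, and $f$ is the largest Choi fidelity of the target with a free channel. Regula and Takagi [3] independently obtained bounds of this form, and Regula [4] treated probabilistic protocols for states. Two questions remained for channels. What is the true coefficient of $\ln(1/\epsilon)$? And does adaptivity change it?

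In this work we answer both. The optimal number of uses is

$$
n=(1+o(1))\,\frac{\ln(1/\epsilon)}{E(\mathcal N)},\qquad E(\mathcal N)=\min_{\mathcal M\in\mathscr F}D^\infty(\mathcal M\|\mathcal N), \tag{2}
$$

for parallel, adaptive and causally indefinite protocols alike. Since (2) is attained, the golden rule implies no better asymptotic bound.

The exact exponent was previously known for states [5–7]. For channels, Ref. [8] bounds it in the teleportation-simulable case, and Ref. [9] gives a regularized formula for the related task of classical communication with activated non-signalling assistance.

The lower bound in (2) is a short consequence of the recent strong converse for discriminating two fixed channels [10, 11]. Our main contribution is the matching protocol, which needs one test that works against all free channels at once. Bergh, Datta and Salzmann [12] studied such composite tests. They found that adaptivity can help, and that for classical channels it cannot when the hypotheses are convex. Block-i.i.d. tests for a convex null hypothesis appear in Ref. [13]. We prove that adaptivity does not help for any convex set of quantum channels tested against a fixed channel. The generalized channel Stein lemma of Ref. [14] concerns the opposite error probability and does not determine our exponent.

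Section II recalls the state theory and the obstacles to extending it. Section III A develops the channel theory, and Sec. III B applies it. Section IV discusses what remains open.

## II. State theory

All systems are finite dimensional and all logarithms are natural. We write $D(\sigma\|\rho)=\operatorname{Tr}\sigma(\ln\sigma-\ln\rho)$ for the relative entropy, and $h(a\|b)$ for the relative entropy between $(a,1-a)$ and $(b,1-b)$.

For states, purification reduces to hypothesis testing [15]. One tests whether the input is $\rho^{\otimes n}$ or free, and prepares the target or a free state accordingly. The golden rule requires a free input to be misidentified only with small constant probability. The purification error is governed by the probability of mistaking $\rho^{\otimes n}$ for a free input. By the quantum Sanov theorem [6, 7] its best exponent is $\min_\sigma D(\sigma\|\rho)$, with $\sigma$ ranging over free states. Lami, Berta and Regula [5] showed that this remains true for correlated free inputs such as separable states.

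Two obstacles appear for channels.

1. The best probe depends on which free channel is present, and is in general entangled across uses [16]. A parallel test has to fix its probe in advance.
2. Conditioning a correlated channel on some of its outputs destroys trace preservation. The conditioning arguments used for states therefore leave the set of channels.

Proposition 6 removes the first obstacle and Lemma 8 the second. States are included below as channels with one-dimensional input.

## III. Channel theory

### A. General theory and results

#### 1. Setups and basic error bounds

Let $\Phi$ be the maximally entangled state and $\Phi_{\mathcal X}=\mathcal X(\Phi)$ the Choi state of $\mathcal X$. Identity maps on reference systems are suppressed. The adjoint of $\mathcal X$ is $\mathcal X^\dagger$, and $\mathcal X\le\mathcal Y$ means that $\mathcal Y-\mathcal X$ is completely positive. Define

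$$
D(\mathcal M\|\mathcal N)=\sup_{\psi_{AR}}D(\mathcal M(\psi)\|\mathcal N(\psi)),\qquad
D^\infty(\mathcal M\|\mathcal N)=\sup_k\tfrac1kD(\mathcal M^{\otimes k}\|\mathcal N^{\otimes k}).
$$

Fix a channel $\mathcal N:A\to B$ and a nonempty compact convex set $\mathscr F$ of free channels $A\to B$. The free component is $\Gamma_{\mathcal N}=\max\{\gamma:\gamma\mathcal M\le\mathcal N,\ \mathcal M\in\mathscr F\}$.

**Definition 1 (Purification exponent).** $E(\mathcal N):=\min_{\mathcal M\in\mathscr F}D^\infty(\mathcal M\|\mathcal N)$.

The minimum exists because $D^\infty(\cdot\|\mathcal N)$ is a supremum of lower semicontinuous functions.

**Proposition 2.** *We have $E(\mathcal N)\le\ln(1/\Gamma_{\mathcal N})$. Moreover, $E(\mathcal N)=0$ if and only if $\mathcal N\in\mathscr F$, and $E(\mathcal N)=\infty$ if and only if $\Gamma_{\mathcal N}=0$.*

*Proof.* If $\gamma\mathcal M\le\mathcal N$, then $\gamma^k\mathcal M^{\otimes k}\le\mathcal N^{\otimes k}$, so $D^\infty(\mathcal M\|\mathcal N)\le\ln(1/\gamma)$. Also $D^\infty(\mathcal M\|\mathcal N)\ge D(\Phi_{\mathcal M}\|\Phi_{\mathcal N})$. The right side vanishes only for $\mathcal M=\mathcal N$, and is finite only if $\gamma\mathcal M\le\mathcal N$ for some $\gamma>0$. ∎

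The target $\mathcal U$ is a unitary or isometric channel. Let $\mathscr F'$ be the nonempty compact convex set of free channels with the same input and output systems as $\mathcal U$, and put $f=\max_{\mathcal M\in\mathscr F'}\operatorname{Tr}\Phi_{\mathcal U}\Phi_{\mathcal M}$. The error of a channel $\mathcal X$ may be measured by $\varepsilon_\diamond=\frac12\|\mathcal X-\mathcal U\|_\diamond$, by the worst-case infidelity $\varepsilon_{\rm W}$, or by $\varepsilon_{\rm C}=1-\operatorname{Tr}\Phi_{\mathcal U}\Phi_{\mathcal X}$. These satisfy $\varepsilon_\diamond\ge\varepsilon_{\rm W}\ge\varepsilon_{\rm C}$. For a unitary on dimension $d$, the average-case error is $\frac d{d+1}\varepsilon_{\rm C}$ [2].

An $n$-slot *protocol* $\Pi$ is a completely positive linear map on Choi operators that sends every product of $n$ channels to a channel. This definition allows indefinite causal order. Adaptive protocols (combs) are a special case. So are parallel protocols, which have the form $\Pi(\mathcal X)=\mathcal D\circ(\mathcal X\otimes\mathrm{id})\circ\mathcal E$.

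We call $\Pi$ *$\eta$-free* if $\Pi(\mathcal M_1\otimes\cdots\otimes\mathcal M_n)$ is within diamond distance $\eta$ of $\mathscr F'$ for all $\mathcal M_i\in\mathscr F$. The case $\eta=0$ is the golden rule for combs in Ref. [2]. Throughout we assume

$$
g:=1-f-\eta>0 .
$$

An $n$-slot *test* is a pair of positive operators $T_0,T_1$ such that the numbers $\Pr[j|\mathcal X]=\operatorname{Tr}T_j\Phi_{\mathcal X}$ sum to one on all products of channels. Outcome $0$ will mean "free". We use the following result of Zhu and Wang [11]. Its parallel and adaptive cases were also proved in Ref. [10].

**Strong converse [11].** *Let $D^\infty(\mathcal M\|\mathcal N)<r<\infty$. There are $c>0$ and $n_0$ such that, for $n\ge n_0$, every test with $\Pr[0|\mathcal N^{\otimes n}]\le e^{-nr}$ has $\Pr[0|\mathcal M^{\otimes n}]\le e^{-cn}$.*

**Proposition 3 (No-go bound).** *Every $\eta$-free protocol acting on $\mathcal N^{\otimes n}$ has $\varepsilon_{\rm C}\ge g\,\Gamma_{\mathcal N}^n$. For each $r>E(\mathcal N)$ and all sufficiently large $n$, every such protocol has $\varepsilon_{\rm C}>e^{-nr}$.*

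*Proof.* Given $\Pi$, define a test by $\Pr[1|\mathcal X]=\operatorname{Tr}\Phi_{\mathcal U}\Phi_{\Pi(\mathcal X)}$ and $\Pr[0|\mathcal X]=\operatorname{Tr}(I-\Phi_{\mathcal U})\Phi_{\Pi(\mathcal X)}$. Then $\Pr[0|\mathcal N^{\otimes n}]=\varepsilon_{\rm C}$, while $\Pr[0|\mathcal M^{\otimes n}]\ge g$ for every $\mathcal M\in\mathscr F$.

Choosing $\mathcal M$ with $\Gamma_{\mathcal N}\mathcal M\le\mathcal N$ gives the first bound, which is that of Refs. [2, 3]. Choosing $\mathcal M$ to attain $E(\mathcal N)$ gives the second, by the strong converse, as soon as $e^{-cn}<g$. ∎

The no-go bound also applies to nonconvex theories. By multilinearity, a protocol that is free for $\mathscr F,\mathscr F'$ is free for their convex hulls, and $f$ is unchanged.

#### 2. A Sanov theorem for channels

**Definition 4 (Witness).** A *witness* is a state $\rho$ on $AR$ together with a Hermitian operator $L$ on $BR$, for some finite-dimensional $R$. Its value against a channel $\mathcal M$ is

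$$
v_{\rho,L}(\mathcal M):=\operatorname{Tr}L\,\mathcal M(\rho)-\operatorname{Tr}\rho\,Y,\qquad Y:=\ln\mathcal N^\dagger(e^L).
$$

We take the operator $\mathcal M^\dagger(L)-\ln\mathcal N^\dagger(e^L)$ from Xu and Fang [17, Sec. 7], who use it in approximating $D^\infty$ for two fixed channels. It extends the variational formula for the measured relative entropy [18]. What matters here is that $v_{\rho,L}$ is affine in $\mathcal M$, and that each witness defines a parallel test.

Fix a witness, a real number $t$ and $\delta>0$. Put $y=\operatorname{Tr}\rho Y$, and let $\ell>0$ be an upper bound on $\lambda_{\max}(L)-\lambda_{\min}(L)$. The *filtered test* runs as follows.

1. Prepare $\rho^{\otimes n}$ and measure $\{P,P^\perp\}$, where $P$ projects onto the spectral subspace $\sum_iY_i\le n(y+\delta)$.
2. Send $A^n$ through the slots and measure $L$ on each pair $B_iR_i$.
3. Output $0$ if $P$ occurred and the measured values sum to at least $n(t-\delta)$. Otherwise output $1$.

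**Lemma 5.** *For a channel $\mathcal X:A^n\to B^n$, let $b(\mathcal X)$ be the probability that $\sum_iL_i<n(t-\delta)$ in the state $\mathcal X(\rho^{\otimes n})$. The filtered test satisfies*

$$
\Pr[0|\mathcal N^{\otimes n}]\le e^{-n(t-y-2\delta)},\qquad \Pr[1|\mathcal X]\le3e^{-2n\delta^2/\ell^2}+2b(\mathcal X).
$$

*If $\mathcal X=\bigotimes_i\mathcal M_i$ with $\operatorname{Tr}L\mathcal M_i(\rho)\ge t$ for all $i$, then $b(\mathcal X)\le e^{-2n\delta^2/\ell^2}$.*

*Proof.* Let $Q$ project onto $\sum_iL_i\ge n(t-\delta)$. Then $Q\le e^{-n(t-\delta)}(e^L)^{\otimes n}$. Since $\mathcal N^\dagger(e^L)=e^Y$,

$$
\Pr[0|\mathcal N^{\otimes n}]\le e^{-n(t-\delta)}\operatorname{Tr}\big[Pe^{\sum_iY_i}P\,\rho^{\otimes n}\big]\le e^{-n(t-\delta)}e^{n(y+\delta)}.
$$

Next put $S=\mathcal X^\dagger(I-Q)$, so that $0\le S\le I$. Writing $P=I-P^\perp$ gives $PSP\le2S+2P^\perp SP^\perp\le2S+2P^\perp$. Hence

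$$
\Pr[1|\mathcal X]=\operatorname{Tr}(P^\perp+PSP)\rho^{\otimes n}\le3\operatorname{Tr}P^\perp\rho^{\otimes n}+2b(\mathcal X).
$$

The map $\mathcal N^\dagger$ is positive and unital, so the spectrum of $Y$ lies in $[\lambda_{\min}(L),\lambda_{\max}(L)]$. Hoeffding's inequality now bounds $\operatorname{Tr}P^\perp\rho^{\otimes n}$ by $e^{-2n\delta^2/\ell^2}$. It gives the same bound on $b(\mathcal X)$ in the product case. ∎

We will also use the following consequence of data processing. If a parallel test with probe $\psi$ has $\Pr[1|\mathcal X]\le\alpha$ and $\Pr[0|\mathcal N^{\otimes n}]\le\beta\le1$, then

$$
D\big(\mathcal X(\psi)\,\|\,\mathcal N^{\otimes n}(\psi)\big)\ge(1-\alpha)\ln(1/\beta)-\ln2. \tag{3}
$$

For the filtered test, the outcome of step 1 counts as part of the reference system of $\psi$.

**Proposition 6 (One witness for all free channels).**

$$
E(\mathcal N)=\sup_{\rho,L}\ \min_{\mathcal M\in\mathscr F}v_{\rho,L}(\mathcal M).
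$$

*Proof.* We first show, for a single channel $\mathcal M$, that $C:=\sup_{\rho,L}v_{\rho,L}(\mathcal M)$ equals $D^\infty(\mathcal M\|\mathcal N)$. We do not claim this two-channel identity as new (see Ref. [17]), but prove it for completeness.

Apply Lemma 5 with $t=\operatorname{Tr}L\mathcal M(\rho)$ and insert the result in (3). Letting $n\to\infty$ and then $\delta\to0$ gives $C\le D^\infty(\mathcal M\|\mathcal N)$.

For the reverse inequality, note that $C\ge0$ and assume $C<\infty$. By definition, for every reference system and every Hermitian $L$,

$$
\mathcal M^\dagger(L)\le\ln\mathcal N^\dagger(e^L)+C\,I. \tag{4}
$$

Apply (4) to one slot at a time, treating the other slots as reference. For two slots this gives

$$
\mathcal M_2^\dagger\mathcal M_1^\dagger(L)\le\mathcal M_2^\dagger\big(\ln\mathcal N_1^\dagger(e^L)\big)+C\,I\le\ln\mathcal N_2^\dagger\mathcal N_1^\dagger(e^L)+2C\,I. \tag{5}
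$$

Induction and Jensen's inequality then yield, for every input $\psi$ on $A^nR$,

$$
\operatorname{Tr}L\,\mathcal M^{\otimes n}(\psi)-\ln\operatorname{Tr}e^L\mathcal N^{\otimes n}(\psi)\le nC. \tag{6}
$$

Fix a $k$-slot input $\varphi$ and a number $0<s<D(\mathcal M^{\otimes k}(\varphi)\|\mathcal N^{\otimes k}(\varphi))$. By the direct part of the quantum Stein lemma [19], there are effects $T_m$ on $m$ copies of the output whose probability tends to one under $\mathcal M$ and is at most $e^{-ms}$ under $\mathcal N$. Use $\psi=\varphi^{\otimes m}$ and $L=msT_m$ in (6). Since $e^L\le I+e^{ms}T_m$, we obtain $ms(1-o(1))-\ln2\le kmC$. Thus $s\le kC$, which proves $D^\infty(\mathcal M\|\mathcal N)\le C$.

It remains to exchange the minimum and the supremum. The inequality "$\ge$" in the proposition is now immediate. For the other direction, fix $r<E(\mathcal N)$. The open sets $\{\mathcal M:v_{\rho,L}(\mathcal M)>r\}$ cover $\mathscr F$, so finitely many witnesses $(\rho_j,L_j)$ already cover it. Their values are affine on the compact convex set $\mathscr F$. By the minimax theorem there are probabilities $\lambda_j$ with $\sum_j\lambda_jv_{\rho_j,L_j}>r$ on all of $\mathscr F$.

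Now take

$$
R=\bigoplus_jR_j,\qquad\rho=\bigoplus_j\lambda_j\rho_j,\qquad L=\bigoplus_jL_j. \tag{7}
$$

The maps $\mathcal M$ and $\mathcal N^\dagger$, the exponential and the logarithm all act block by block. Hence $v_{\rho,L}=\sum_j\lambda_jv_{\rho_j,L_j}>r$ on $\mathscr F$. ∎

A parallel protocol is often required to preserve freeness also for inputs that are correlated across slots. To include these, fix a closed convex cone $\mathscr K$ of completely positive maps $A\to B$ whose trace-preserving members are exactly $\mathscr F$. The cone generated by $\mathscr F$ is always a valid choice.

**Definition 7.** A channel $\mathcal X:A^n\to B^n$ is *conditionally free* if, for every slot $k$ and all positive operators $P_j$ on $A_j$ and $Q_j$ on $B_j$ with $j\ne k$, the map

$$
\xi_{A_k}\mapsto\operatorname{Tr}_{B_{\ne k}}\Big[\Big(\bigotimes_{j\ne k}Q_j\Big)\,\mathcal X\Big(\xi\otimes\bigotimes_{j\ne k}P_j\Big)\Big]
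$$

belongs to $\mathscr K$.

Products of free channels are always conditionally free. So is every entanglement-breaking (EB) channel $A^n\to B^n$, when $\mathscr K$ consists of the maps with separable Choi operator. Indeed, the operation above contracts the Choi operator with a positive operator that is a product across the input–output cut. This preserves separability. It also preserves positivity of the partial transpose (PPT) and the form $\xi\mapsto\operatorname{Tr}(\xi)\sigma$, so the same statement holds for PPT channels and for replacer channels.

**Lemma 8 (Concentration).** *Suppose $\rho$ has a direct summand $\lambda\Phi$ with $\lambda>0$, in the sense of (7). Let $L$ be Hermitian and let $s<\min_{\mathcal M\in\mathscr F}\operatorname{Tr}L\mathcal M(\rho)$. Then there is $c>0$ such that, for all $n$ and all conditionally free $\mathcal X$, the probability that $\sum_iL_i<ns$ in the state $\mathcal X(\rho^{\otimes n})$ is at most $e^{-cn}$.*

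The proof combines slot-by-slot conditioning, as in Ref. [20], with a Lagrange multiplier for trace preservation. Operator geometric means have been used in composite testing before [21].

*Proof.* Choose $s'$ strictly between $s$ and the minimum, and write $\omega=\mathcal X(\rho^{\otimes n})$.

*Step 1: splitting $L$.* Let $\Omega=\{\mathcal Y(\rho):\mathcal Y\in\mathscr K,\ \operatorname{Tr}\mathcal Y(\rho)=1\}$. This set is convex. It is compact because the summand $\lambda\Phi$ bounds the Choi operator of $\mathcal Y$. The same summand shows that $\tau=\mathcal Y(\rho)$ has $\tau_R=\rho_R$ only if $\mathcal Y$ is trace preserving, that is, only if $\mathcal Y\in\mathscr F$. With $H$ ranging over Hermitian operators on $R$, it follows that

$$
\min_{\tau\in\Omega}\ \sup_H\ \big[\operatorname{Tr}L\tau-\operatorname{Tr}H(\tau_R-\rho_R)\big]>s'.
$$

By Sion's minimax theorem, a single $H$ makes the bracket at least $s'$ on all of $\Omega$. Adding a multiple of $I$ to $H$ does not change the bracket, so we may assume $\operatorname{Tr}H\rho_R=0$. Setting $W=L-s'I-H$, we have

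$$
\operatorname{Tr}W\mathcal Y(\rho)\ge0\quad\text{for all }\mathcal Y\in\mathscr K. \tag{8}
$$

*Step 2: the two parts.* Put $G=e^{-2\theta W}$ and $G'=e^{-2\theta H}$ for small $\theta>0$. Below, all constants and the allowed range of $\theta$ are independent of $n$ and $\mathcal X$.

The identity lies in the interior of the cone of separable operators [22]. So for small $\theta$, the operator $G$ is a finite sum of terms $Q_B\otimes S_R$ with $Q,S\ge0$.

Let $\tau_k$ be the operator on $B_kR_k$ obtained from $\omega$ by contracting the slots $j<k$ with $G$ and tracing out the slots $j>k$. Contracting $R_j$ with $S$ amounts to feeding $\operatorname{Tr}_R(S\rho)\ge0$ into $A_j$. By Definition 7, therefore, $\tau_k=\mathcal Y(\rho)$ for some $\mathcal Y\in\mathscr K$. Using (8) and $e^{-x}\le1-x+x^2$ for $|x|\le1$,

$$
\operatorname{Tr}G\tau_k\le(1+4\theta^2\|W\|^2)\operatorname{Tr}\tau_k .
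$$

Now $\operatorname{Tr}\tau_1=1$, $\operatorname{Tr}\tau_{k+1}=\operatorname{Tr}G\tau_k$ and $\operatorname{Tr}G\tau_n=\operatorname{Tr}G^{\otimes n}\omega$. Iterating gives $\operatorname{Tr}G^{\otimes n}\omega\le e^{c_1n\theta^2}$, with $c_1=4\max(\|W\|^2,\|H\|^2)$.

Since $\mathcal X$ is trace preserving, $\omega$ has marginal $\rho_R^{\otimes n}$ on $R^n$. Together with $\operatorname{Tr}H\rho_R=0$, this gives $\operatorname{Tr}G'^{\otimes n}\omega\le e^{c_1n\theta^2}$.

*Step 3: recombining.* Consider the geometric mean $G\#G'=G^{1/2}(G^{-1/2}G'G^{-1/2})^{1/2}G^{1/2}$. Both $G\#G'$ and $e^{-\theta(L-s'I)}$ equal $I-\theta(W+H)+O(\theta^2)$. Hence $e^{-\theta(L-s'I)}\le e^{c_2\theta^2}\,G\#G'$ for some constant $c_2$ and all small $\theta$.

The geometric mean is multiplicative under tensor products and lies below the arithmetic mean. Therefore

$$
\operatorname{Tr}\omega\,e^{-\theta\sum_i(L_i-s'I)}\le e^{c_2n\theta^2}\operatorname{Tr}\omega\,\frac{G^{\otimes n}+G'^{\otimes n}}2\le e^{(c_1+c_2)n\theta^2}.
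$$

Markov's inequality bounds the probability in question by $\exp\{-n[\theta(s'-s)-(c_1+c_2)\theta^2]\}$. The bracket is positive for small $\theta$. ∎

**Theorem 9 (Sanov theorem for channels).** *For every $0<r<E(\mathcal N)$ there are $c>0$ and parallel tests such that, for all sufficiently large $n$,*

$$
\Pr[0|\mathcal N^{\otimes n}]\le e^{-nr},\qquad\Pr[1|\mathcal X]\le e^{-cn}\quad\text{for all conditionally free }\mathcal X .
$$

*For $r>E(\mathcal N)$ there is $\mathcal M\in\mathscr F$ such that every sequence of tests satisfying the first inequality has $\Pr[1|\mathcal M^{\otimes n}]\to1$.*

*Proof.* By Proposition 6, some witness has value greater than $r$ on all of $\mathscr F$. The witness $(\Phi,0)$ has value zero. Adding it as in (7) with a small weight keeps the minimum value $v$ above $r$.

For the resulting witness put $t=\min_{\mathcal M\in\mathscr F}\operatorname{Tr}L\mathcal M(\rho)$, so that $t-y=v$. Choose $\delta>0$ with $v-2\delta>r$. Lemma 5, combined with Lemma 8 at $s=t-\delta$, gives both inequalities. The last claim is the strong converse. ∎

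#### 3. Multiple channel uses and adaptive channel simulation

To turn the test into a protocol we need the following condition:

$$
\mathcal U\in\operatorname{aff}\mathscr F'\quad\text{or}\quad\eta>0. \tag{A}
$$

Under (A), there are $p\in(0,1)$ and $\mathcal W\in\mathscr F'$ such that $q\,\mathcal U+(1-q)\mathcal W$ is within distance $\eta$ of $\mathscr F'$ for every $q\in[0,p]$. In the first case, take $\mathcal W$ in the relative interior of $\mathscr F'$ and $p$ small. In the second, take any $\mathcal W$ and $p=\eta$.

**Theorem 10 (Exact purification exponent).** *Assume (A). Let $\varepsilon_n$ be the optimal error for simulating $\mathcal U$ from $n$ uses of $\mathcal N$ by an $\eta$-free protocol, measured by any of $\varepsilon_\diamond,\varepsilon_{\rm W},\varepsilon_{\rm C}$. Then*

$$
\lim_{n\to\infty}-\frac1n\ln\varepsilon_n=E(\mathcal N),
$$

*whether the protocols are parallel, adaptive or general. The limit is also the same for parallel protocols that must map every conditionally free channel to within distance $\eta$ of $\mathscr F'$.*

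*Moreover, for every $n$ and every witness with $v=\min_{\mathcal M\in\mathscr F}v_{\rho,L}(\mathcal M)$, some parallel $\eta$-free protocol achieves*

$$
\varepsilon_\diamond\le\exp\Big(-nv+\ell\sqrt{2n\ln(5/p)}\Big). \tag{9}
$$

*Proof.* Proposition 3 shows that the upper limit is at most $E(\mathcal N)$ for the largest class of protocols and the smallest error measure. If $E(\mathcal N)=0$ we are done. Otherwise we treat the smallest class and the largest error measure, using the test-and-prepare construction of Ref. [15].

Fix $0<r<E(\mathcal N)$. Store the input intended for $\mathcal U$ and run the test of Theorem 9 on the slots. Then apply $\mathcal U$ to the stored input on outcome $1$, and $\mathcal W$ on outcome $0$. This is a parallel protocol, with

$$
\Pi(\mathcal X)=\Pr[1|\mathcal X]\,\mathcal U+\Pr[0|\mathcal X]\,\mathcal W. \tag{10}
$$

For large $n$, every conditionally free $\mathcal X$ has $\Pr[1|\mathcal X]\le p$, so $\Pi(\mathcal X)$ is within distance $\eta$ of $\mathscr F'$. On $\mathcal N^{\otimes n}$ the error is $\varepsilon_\diamond\le\Pr[0|\mathcal N^{\otimes n}]\le e^{-nr}$.

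For (9), use the filtered test in (10), with $t=\min_{\mathcal M\in\mathscr F}\operatorname{Tr}L\mathcal M(\rho)$ and $\delta=\ell\sqrt{\ln(5/p)/(2n)}$. Lemma 5 gives $\Pr[1|\mathcal X]\le p$ for all products of free channels, together with the stated error. ∎

**Corollary 11 (Optimal simulation cost).** *Assume (A), $\mathcal N\notin\mathscr F$ and $\Gamma_{\mathcal N}>0$. In each setting of Theorem 10, the least number $n(\epsilon)$ of uses that achieves error $\epsilon$ satisfies*

$$
\lim_{\epsilon\to0}\frac{n(\epsilon)}{\ln(1/\epsilon)}=\frac1{E(\mathcal N)}.
$$

*Proof.* We have $0<E(\mathcal N)<\infty$ by Proposition 2, and $n(\epsilon)\to\infty$ by Proposition 3. The claim follows by inverting $\varepsilon_n=e^{-nE(\mathcal N)+o(n)}$. ∎

The leading cost is thus independent of the target. Condition (A) cannot simply be dropped. Suppose $\eta=0$, $\mathcal N\in\operatorname{aff}\mathscr F$ and $\mathcal U\notin\operatorname{aff}\mathscr F'$. Multilinearity then keeps $\Pi(\mathcal N^{\otimes n})$ in $\operatorname{aff}\mathscr F'$, so the error stays bounded away from zero.

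Theorem 9 also shows that correlations between free channels do not lower the relative entropy rate.

**Corollary 12 (Single-slot minimization and additivity).** *Let $\mathscr F_n$ be any set of conditionally free channels containing $\mathcal M^{\otimes n}$ for every $\mathcal M\in\mathscr F$. Then*

$$
\lim_{n\to\infty}\frac1n\inf_{\mathcal X\in\mathscr F_n}D(\mathcal X\|\mathcal N^{\otimes n})=E(\mathcal N).
$$

*The same holds if the probe is chosen before $\mathcal X$. In the EB, PPT and replacer theories, $E(\mathcal N_1\otimes\mathcal N_2)=E(\mathcal N_1)+E(\mathcal N_2)$.*

*Proof.* The choice $\mathcal X=\mathcal M^{\otimes n}$ gives the upper bound. Theorem 9 and (3) give the lower bound, with one probe for all $\mathcal X$.

For additivity, products of free channels are free, and (5) applied to two different channel pairs shows that $D^\infty$ is subadditive. This gives "$\le$". For "$\ge$", use the witness $(\rho_1\otimes\rho_2,\ L_1\otimes I+I\otimes L_2)$. Its value against a free channel on two slots is the sum of the two individual values against the marginal channels. Each marginal is obtained by feeding a state into the other slot and discarding that slot's output, so it is free. Proposition 6 completes the proof. ∎

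#### 4. No-purification conditions

Fang and Liu proved that $\Gamma_{\mathcal N}>0$ forbids exact purification. Under (A), nothing else does.

**Corollary 13.** *Assume (A). In each setting of Theorem 10, finitely many uses of $\mathcal N$ can simulate $\mathcal U$ exactly if and only if $\Gamma_{\mathcal N}=0$.*

*Proof.* Necessity follows from Proposition 3. Suppose $\Gamma_{\mathcal N}=0$, and let $L$ project onto $\ker\Phi_{\mathcal N}$. By compactness, $t=\min_{\mathcal M\in\mathscr F}\operatorname{Tr}L\Phi_{\mathcal M}$ is positive.

Probe each slot with $\Phi$, measure $L$, and output $0$ if the results sum to at least $nt/2$. This never happens for $\mathcal N^{\otimes n}$. By Lemma 8, for large $n$ it happens with probability at least $1-p$ for every conditionally free input. The protocol (10) is then exact. ∎

We next compare $E(\mathcal N)$ with the exponent $\ln(1/\Gamma_{\mathcal N})$ in (1).

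**Proposition 14 (Size of the improvement).** *Let $\mathcal N\notin\mathscr F$.*

*(a) If some free channel has the same Choi support as $\mathcal N$, then $E(\mathcal N)<\ln(1/\Gamma_{\mathcal N})$.*

*(b) Suppose $\Phi_{\mathcal N}\ge\mu I$ and $\Delta:=\min_{\mathcal M\in\mathscr F}\|\Phi_{\mathcal M}-\Phi_{\mathcal N}\|_\infty<\mu$. Then $E(\mathcal N)\le\Delta^2/\mu^2$, whereas $\ln(1/\Gamma_{\mathcal N})\ge\Delta$.*

*Proof.* We use a classical simulation argument, as in Ref. [23]. Suppose $\kappa\mathcal N\le\mathcal M\le\lambda\mathcal N$ with $0<\kappa<1<\lambda$. Both $\mathcal M$ and $\mathcal N$ are then mixtures of the two channels $(\mathcal M-\kappa\mathcal N)/(1-\kappa)$ and $(\lambda\mathcal N-\mathcal M)/(\lambda-1)$. The first of these has weight $b=(1-\kappa)/(\lambda-\kappa)$ in $\mathcal N$ and weight $a=\lambda b$ in $\mathcal M$. Data processing gives

$$
D^\infty(\mathcal M\|\mathcal N)\le h(a\|b)=a\ln\lambda+(1-a)\ln\kappa. \tag{11}
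$$

(a) Write $\Gamma=\Gamma_{\mathcal N}\in(0,1)$. Take free channels with $\mathcal M_*\le\mathcal N/\Gamma$ and $\kappa_0\mathcal N\le\mathcal M_0\le\lambda_0\mathcal N$, where $\kappa_0>0$. Apply (11) to $(1-s)\mathcal M_*+s\mathcal M_0$, with $\kappa=s\kappa_0$ and $\lambda=(1-s)/\Gamma+s\lambda_0$. Since $1-a=s\kappa_0(1-\Gamma)+O(s^2)$,

$$
E(\mathcal N)\le\ln(1/\Gamma)-\kappa_0(1-\Gamma)\,s\ln(1/s)+O(s).
$$

The right side is below $\ln(1/\Gamma)$ for small $s>0$.

(b) Put $x=\Delta/\mu$. The closest free channel satisfies $(1-x)\mathcal N\le\mathcal M\le(1+x)\mathcal N$, so (11) gives $E(\mathcal N)\le h(\frac{1+x}2\|\frac12)\le x^2$. On the other hand, write $\mathcal N=\Gamma\mathcal M_*+(1-\Gamma)\mathcal R$ with $\mathcal R$ a channel. Then $\Delta\le(1-\Gamma)\|\Phi_{\mathcal R}-\Phi_{\mathcal M_*}\|_\infty\le1-\Gamma\le\ln(1/\Gamma)$. ∎

Near a full-rank boundary point of $\mathscr F$, the true cost therefore exceeds (1) asymptotically by a factor of at least $\mu^2/\Delta$, which diverges.

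### B. Practical scenarios and applications

Two of the examples below follow from one observation. Let $\mathcal N=(1-q)\mathcal V+q\mathcal R$, where $\mathcal V$ is unitary and $\operatorname{Tr}\Phi_{\mathcal V}\Phi_{\mathcal R}=0$. Suppose every free channel has Choi fidelity at most $1-q_*$ with $\mathcal V$, and that $(1-q_*)\mathcal V+q_*\mathcal R$ is free. Then for $0<q<q_*$,

$$
E(\mathcal N)=h(q_*\|q),\qquad\Gamma_{\mathcal N}=q/q_*. \tag{12}
$$

Indeed, measuring $\{\Phi_{\mathcal V},I-\Phi_{\mathcal V}\}$ on the Choi states gives $E(\mathcal N)\ge h(q_*\|q)$ and $\Gamma_{\mathcal N}q_*\le q$. The stated free channel attains both bounds, the first by data processing.

#### 1. Quantum communication and Shannon theory

Take the EB channels or the PPT channels as free, and an identity channel as the target. The completely depolarizing channel is an interior point of either set, so (A) holds with $\eta=0$. Theorem 10 then gives the exact error exponent of *every* finite-dimensional channel under superchannels that preserve all EB, respectively all PPT, channels $A^n\to B^n$.

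Protocols assisted by two-way classical communication obey the golden rule, so $E(\mathcal N)$ also bounds their error exponent. No teleportation-simulability assumption is needed.

**Example 1 (Depolarizing and damping noise).** Consider the $d$-dimensional depolarizing channel with Choi infidelity $0<q<1-1/d$. Equation (12) applies with $q_*=1-1/d$. As $q\to0$, the true cost is $d/(d-1)$ times the bound (1).

Amplitude damping with rate $\nu<1$ behaves differently. Listing the reference first, its Choi support is spanned by $|00\rangle+\sqrt{1-\nu}\,|11\rangle$ and $|10\rangle$. A PPT state on this subspace has zero weight on $|01\rangle$, hence no coherence between $|00\rangle$ and $|11\rangle$. It must therefore be $|10\rangle\langle10|$, which is not the Choi state of a channel. So $\Gamma_{\mathcal N}=0$, and Corollary 13 gives exact purification from finitely many uses. The Choi state itself has a nonzero separable component and cannot be purified exactly.

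For replacer channels, the limit in Corollary 12 is the regularized channel umlaut information of Ref. [9]. Corollary 12 identifies it with $\min_\sigma D^\infty(\mathcal R_\sigma\|\mathcal N)$, where $\mathcal R_\sigma(\xi)=\operatorname{Tr}(\xi)\sigma$, and shows that it is additive. Proposition 6 expresses it using a single channel use.

#### 2. Noisy circuit synthesis

Let the free channels be mixtures of Clifford unitaries, and let the target be any non-Clifford unitary. The Clifford group is a 2-design, so it acts irreducibly on traceless matrices. By Burnside's theorem, it spans all real linear maps on the traceless Hermitian matrices. The Pauli twirl acts as zero on them, so this span equals the affine hull. Every unitary channel therefore satisfies (A) with $\eta=0$.

**Example 2 (Dephased $T$ gate).** Let $\mathcal N=(1-q)\mathcal T+q\,\mathcal Z\circ\mathcal T$, with $0<q<q_*=\sin^2(\pi/8)$. A diagonal Clifford gate has Choi fidelity at most $\cos^2(\pi/8)$ with $T$, and any other Clifford gate has at most $1/2$. The equal mixture of the identity and $S=T^2$ is $(1-q_*)\mathcal T+q_*\mathcal Z\circ\mathcal T$. Hence (12) applies, and the optimal noisy $T$-count under the golden rule is

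$$
n(\epsilon)=(1+o(1))\,\frac{\ln(1/\epsilon)}{h(q_*\|q)} .
$$

The leading term of (1) is $\ln(1/\epsilon)/\ln(q_*/q)$. The ratio of the two tends to $1/q_*=4+2\sqrt2\approx6.8$ as $q\to0$, and diverges as $q\to q_*$. At $q=0.01$, the closed forms give about $3.75\ln(1/\epsilon)$ gates, against $0.37\ln(1/\epsilon)$ from (1).

## IV. Concluding remarks

The golden rule fixes the asymptotic cost of purifying a channel at $\ln(1/\epsilon)/E(\mathcal N)$ uses. Adaptivity and indefinite causal order do not lower it. The optimal exponent is approached by filtering a product probe once and then measuring each output separately with its reference.

The no-go bound holds in every theory, but achievability has three limitations.

- Our protocols obey the golden rule, but we do not claim that they can be built from LOCC or Clifford circuits. Those smaller classes may have smaller exponents.
- We cover correlated free inputs only when they are conditionally free. This can fail in resource generation theories, where a resourceful probe in one slot can be used in another. There our achievability result concerns the golden rule for products of free channels, as formulated for combs in Ref. [2].
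- If $\mathcal U\notin\operatorname{aff}\mathscr F'$, as happens for coherence and asymmetry, we determine the exponent for every small $\eta>0$ but not for $\eta=0$.

It would also be useful to know whether a finite witness attains the supremum in Proposition 6. If so, (9) would bound the excess cost by $O(\sqrt{\ln(1/\epsilon)})$ uses.
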